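\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bx}{\bm x}
\newcommand{\bX}{\bm X}
\newcommand{\bb}{\bm b}
\newcommand{\bmu}{\bm\mu}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
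\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dU}{\frac{\delta U}{\delta m}}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fu}{\mathfrak u}

\title[The discounted master equation]{The discounted master equation for monotone
mean field games of controls: well-posedness and failure of classical solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For mean field games on a finite horizon, smooth Lasry--Lions monotone data and
non-degenerate noise give a classical solution of the master equation, and with it
the rate $1/N$ for the Nash system. We show that both conclusions are false for
discounted games on an infinite horizon, and we determine what remains true. For
monotone mean field games of controls on the torus, with common noise and an
\emph{arbitrary} discount rate, the master equation has a unique solution. It is of
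class $C^{1,\gamma}$ in the measure for some $\gamma>0$, and every solution of the
$N$-player Nash system converges to it at the rate $N^{-(1+\gamma)/2}$. The exponent
$\gamma$ has no positive lower bound. For every discount rate, every common noise
intensity and every $\beta\in(1,2)$, we construct a real-analytic monotone game on
the circle whose solution has a singularity of exact order $\beta$, and whose Nash
values stay at distance at least $cN^{-\beta/2}$ from their limit. Without common
noise, such examples exist among standard mean field games with separated costs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The master equation for discounted MFGC}

In a mean field game of controls (MFGC), the cost of each agent depends on the joint
distribution of the states and actions of the population, for instance through a
price. Economic models of this kind are usually posed on an infinite horizon, with a
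discount rate $r>0$ that is fixed by the application; see \cite{ABLLM}. A
representative agent minimizes
\[
 \E\int_0^\infty e^{-rt}L(X_t,\alpha_t,\mu_t)\,dt,
 \qquad dX_t=\alpha_t\,dt+\sqrt2\,dW_t+\sqrt{2\sigma_0}\,dW^0_t .
\]
In equilibrium, $\mu_t$ is the law of $(X_t,\alpha_t)$ given the common noise $W^0$.
We take states in the torus $\T^d$ and actions in a large ball $A\subset\R^d$, and we
set
\[
 H(x,p,\mu)=\max_{a\in A}\{-a\cdot p-L(x,a,\mu)\}.
\]
Given a distribution of states $m$ and a vector field $p$, the joint distribution
$\mu=\Phi(m,p)$ is determined by the fixed point equation
\begin{equation}\label{Phi}
 \mu=\big(\Id,-D_pH(\cdot,p(\cdot),\mu)\big)_\#m .
\end{equation}
With $\bmu(m)=\Phi(m,D_xU(\cdot,m))$, the value $U(x,m)$ of the agent should solve
\begin{equation}\label{ME}\tag{ME}
 rU-\Delta_xU-\sigma_0\Delta_{\rm com}U+H\big(x,D_xU,\bmu(m)\big)
 -\int(\Delta_y+a\cdot D_y)\dU(x,m,y)\,\bmu(m)(dy,da)=0 .
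\end{equation}
Here $\tau_z$ denotes translation of the state by $z$, and
\begin{equation}\label{com}
 \Delta_{\rm com}U(x,m)=\Delta_z\big[U(x+z,\tau_zm)\big]_{z=0}.
\end{equation}
When $U$ is twice differentiable, \eqref{com} is the familiar operator
\[
 \Delta_xU+\int\tr\big(D_{ym}U+2D_{xm}U\big)\,dm+\iint\tr D_{mm}U\,dm\,dm .
\]

On a finite horizon, smooth and monotone data give a solution which is twice
differentiable in the measure. This principle goes back to Lions, and was established
in \cite{CDLL,CCD}. Jackson and M\'esz\'aros \cite{JM} have shown that it holds for
MFGC with no assumption on $\Phi$. We ask whether it holds for \eqref{ME}.

\subsection*{The $N$-player Nash system}

The main use of the second derivative is to justify the mean field approximation.
Stationary closed-loop equilibria of the $N$-player game are described by functions
$u^i\in C^2((\T^d)^N)$ and feedbacks $\alpha^i:(\T^d)^N\to A$ such that
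\begin{equation}\label{nash}
 \begin{cases}
 \displaystyle ru^i-\sum_j\Delta_ju^i-\sigma_0\sum_{j,l}\tr D_{jl}u^i
 +H(x^i,D_iu^i,\mu^{N,-i})-\sum_{j\ne i}\alpha^j\cdot D_ju^i=0,\\[2mm]
 \displaystyle \alpha^i=-D_pH(x^i,D_iu^i,\mu^{N,-i}),\qquad
 \mu^{N,-i}=\frac1{N-1}\sum_{j\ne i}\delta_{(x^j,\alpha^j)} .
 \end{cases}
\end{equation}
We do not assume that \eqref{nash} has only one solution. For any solution we put
\[
 e_N=\max_i\sup_{\bx}\big|u^i(\bx)-U(x^i,m^N_{\bx})\big|,
 \qquad m^N_{\bx}=\frac1N\sum_j\delta_{x^j}.
\]
For standard games on a finite horizon the corresponding error is $O(1/N)$
\cite{CDLL}. This estimate underlies the finer limit theorems of \cite{DLR}.

\subsection*{Related literature}

\textit{Finite horizon.} Besides \cite{CDLL,CCD}, which use the monotonicity
condition of Lasry and Lions \cite{LL}, we mention \cite{GMMZ} for displacement
monotone data. For MFGC, see \cite{CL} for the model, \cite{LLMS,JM} for classical
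solutions and \cite{LLMW} for weak solutions. Closed-loop convergence without the
master equation, and without a rate, is proved in \cite{Lacker,Djete}.

\smallskip\noindent
\textit{Infinite horizon.} The closest works are those of Cardaliaguet and Porretta
\cite{CP} and, with common noise, of Cardaliaguet, Maillet and Yan \cite{CMY}. They
study standard monotone games with a \emph{small} discount rate, where equilibria
are attracted by a stationary regime. Cohen and Zell \cite{CZ} treat finite state
spaces; the bound $e^{rt/2}$ on the separation of two equilibria appears there.
Carmona, Tangpi and Zhang \cite{CTZ} study discounted equilibria in a weak
formulation. Song and Yang \cite{SY} consider games on the line without common noise
whose forward--backward system is monotone. They construct a first measure derivative
of $D_xU$, and further derivatives under quantitative stability assumptions. See also
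\cite{CDLM} on monotonicity and discounting. Jackson and Tangpi \cite{JT} prove
convergence of open-loop equilibria of discounted games. They observe that
closed-loop convergence should follow from a smooth solution of the master equation.
Our examples show that such a solution may not exist.

\smallskip\noindent
\textit{Optimal growth.} There is a finite-dimensional precedent for our regularity
results. In deterministic concave dynamic programming, the policy function is $C^1$
(Santos \cite{Santos,Santos2}; see also \cite{Mon}) but need not be $C^2$ (Araujo
\cite{Araujo}). Discounting also allows unstable optimal dynamics (Boldrin and
Montrucchio \cite{BM}). The mechanism of our examples, the finite smoothness of
invariant manifolds \cite{HPS}, is taken from this literature. What is new is that it
occurs in uniformly parabolic monotone games, and that it slows down the convergence
of closed-loop Nash equilibria. We know of no earlier smooth, monotone and
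non-degenerate game on the torus for which either has been shown.

\subsection*{Main results and the ideas behind them}

Precise statements are given in Theorems \ref{thm.wp}, \ref{thm.nash} and
\ref{thm.ex}.

\begin{theorem}[Informal summary]
Let $r>0$ and $\sigma_0\ge0$ be arbitrary.
\begin{enumerate}
\item If $L$ is smooth, uniformly convex and Lasry--Lions monotone, then \eqref{ME}
has a unique solution. It is $C^{1,\gamma}$ in the measure for some $\gamma>0$.
\item For every such $\gamma$, all solutions of \eqref{nash} satisfy
$e_N\le CN^{-(1+\gamma)/2}$.
\item For each $\beta\in(1,2)$ there is a real-analytic $L$ as in \textup{(1)} for
which $U$ is not $C^{1,\gamma}$ for any $\gamma>\beta-1$, and for which
$e_N\ge cN^{-\beta/2}$. In particular \eqref{ME} has no classical solution.
\end{enumerate}
\end{theorem}

Thus every game in this class converges strictly faster than $N^{-1/2}$, and $1/2$
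is the largest exponent valid for the whole class. The proof has four steps.

\smallskip\noindent
\textit{Step 1 -- stability.} Monotonicity controls the distance between two
equilibria in $L^2(e^{-rt}dt)$. This makes $U$ Lipschitz, but it allows equilibria to
separate like $e^{\lambda t}$ for any $\lambda<r/2$.

\smallskip\noindent
\textit{Step 2 -- averaging.} The average of a random approximate equilibrium is an
equilibrium up to a quadratic error. Applied to a random initial condition, this
bounds the second differences of $U$ and gives the $C^{1,\gamma}$ estimate. The
operator \eqref{com} then makes sense by elliptic regularity in $z$, even when
$D_{mm}U$ does not exist.

\smallskip\noindent
\textit{Step 3 -- an observer.} Since $U$ cannot be inserted into \eqref{nash}, we add
a player who sees the $N$ others and affects none of them. Her value is smooth in her
own state. It is close to the values of the actual players, because the influences of
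the $N$ Brownian motions on it are orthogonal. (A related orthogonality is the key to
\cite{Lacker}.) Averaging over these Brownian motions, as in Step 2, gives the rate.

\smallskip\noindent
\textit{Step 4 -- an unstable equilibrium.} We construct games in which the uniform
distribution is a stationary equilibrium with an unstable mode
$\xi\sim e^{\lambda t}$, where $r/3<\lambda<r/2$. The conjugate mode $\eta$ grows like
$e^{(r-\lambda)t}$. Hence $|\eta|\sim|\xi|^\beta$ on the graph of $U$, with
$\beta=(r-\lambda)/\lambda\in(1,2)$. In the $N$-player game, sampling noise smooths
this singularity at the scale $N^{-1/2}$, which costs $N^{-\beta/2}$.

\subsection*{The structure of the rest of the paper}

Section \ref{sec.2} contains the assumptions and the main theorems. Steps 1 to 4 are
carried out in Sections \ref{sec.3} to \ref{sec.6}. Appendix \ref{app.A} proves that
\eqref{nash} has a solution, and Appendix \ref{app.B} constructs best responses.

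\section{Notation, assumptions and main results}\label{sec.2}

\subsection{Notation}

Let $\T=\R/2\pi\mathbb Z$ and $A=\{a\in\R^d:|a|\le R\}$. We write $\cP$ and $\cQ$ for
the sets of probability measures on $\T^d$ and on $\T^d\times A$. The \emph{marginal}
of $\nu\in\cQ$ always means its first marginal, and $\la\nu,\phi\ra=\int\phi\,d\nu$.
We denote the $C^j$ norm by $\|\cdot\|_j$ and the dual norm on measures by
$\|\cdot\|_{-j}$. Thus $\|\cdot\|_{-1}$ is equivalent to the $1$-Wasserstein distance.
We fix $k=d+2$ and abbreviate $\|\cdot\|=\|\cdot\|_{-k}$. The linear derivative $\dU$
has zero $m$-mean in $y$, and $D_mU=D_y\dU$.

If $f$ is a function of $x$, then $f=O(\delta)$ means that $\|f\|_j\le C_j\delta$ for
\emph{every} $j$. Constants may depend on the data and on the indices of the norms.
They never depend on $N$ or on initial conditions, and dependence on a time $T$ is
shown by writing $C_T$.

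\subsection{Assumptions}

\begin{assumption}[Regularity and convexity]\label{A1}
The function $L:\T^d\times A\times\cQ\to\R$ has two linear derivatives in $\mu$. The
function and these two derivatives are $C^\infty$ in their finite-dimensional
variables, and all the resulting derivatives are jointly continuous. Moreover
$D_{aa}L\ge c_LI$ for some $c_L>0$.
\end{assumption}

\begin{assumption}[Lasry--Lions monotonicity]\label{A2}
For all $\mu,\nu\in\cQ$ we have $\la\mu-\nu,L(\cdot,\mu)-L(\cdot,\nu)\ra\ge0$.
\end{assumption}

\begin{assumption}[The action set is large]\label{A3}
Let $p_0=r^{-1}\sup|D_xL|$. Then $D_aL(x,a,\mu)\cdot a>p_0R$ whenever $|a|=R$.
\end{assumption}

Suppose that $L$ is defined and uniformly convex for all $a\in\R^d$, and that $D_xL$
and $D_aL(x,0,\mu)$ are bounded. Then Assumption \ref{A3} holds for all large $R$.

By uniform convexity, $H$ and $D_pH$ are Lipschitz in $(x,p,\mu)$ for each of the norms
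$\|\cdot\|_{-j}$. By Assumption \ref{A3} and compactness, there is $p_1>p_0$ such that
the maximizer $-D_pH$ is interior when $|p|\le p_1$. In that range $H$ has the same
regularity as $L$, by the implicit function theorem.

\subsection{Main results}

\begin{definition}\label{def.sol}
A \emph{solution} of \eqref{ME} is a continuous function $U:\T^d\times\cP\to\R$ which
satisfies the equation at every point and has the following regularity.
\begin{itemize}
\item $D_xU$, $D_{xx}U$, $\dU$, $D_y\dU$ and $D_{yy}\dU$ exist and are continuous.
\item $D_xU$ is Lipschitz in $m$ for $\|\cdot\|_{-1}$.
\item If $\sigma_0>0$, then $z\mapsto U(x+z,\tau_zm)$ is $C^2$, with derivatives
continuous in $(z,x,m)$.
\end{itemize}
A solution is \emph{classical} if $D_{xm}U$ and $D_{mm}U$ also exist and are
continuous.
\end{definition}

Every function of class $C^2$ in the usual sense \cite{CDLL,JM} has the three
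properties listed. For $\gamma\in(0,1]$ we say that $U$ is $C^{1,\gamma}$ if,
uniformly in $m,m'\in\cP$,
\begin{equation}\label{holder}
 U(\cdot,m')-U(\cdot,m)-\int\dU(\cdot,m,y)\,(m'-m)(dy)=O\big(\|m'-m\|^{1+\gamma}\big).
\end{equation}

\begin{theorem}[Well-posedness at every discount rate]\label{thm.wp}
Let $r>0$ and $\sigma_0\ge0$, and let Assumptions \ref{A1}--\ref{A3} hold. Then
\eqref{ME} has a unique solution $U$. It is $C^{1,\gamma}$ for some $\gamma\in(0,1]$,
and $U$ and $\dU$ are smooth in the space variables.
\end{theorem}

\begin{theorem}[Convergence of the Nash system]\label{thm.nash}
Under the same assumptions, let $\gamma\in(0,1]$ be any exponent for which
\eqref{holder} holds. Then for all large $N$ the system \eqref{nash} has a solution,
and every solution satisfies $e_N\le CN^{-(1+\gamma)/2}$.
\end{theorem}

The equilibrium controls converge at the same rate; see \eqref{controls}. In the next
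statement, $m_*$ is the uniform probability measure on $\T$.

\begin{theorem}[Failure of classical solvability and of the rate $1/N$]\label{thm.ex}
Let $d=1$, $r>0$, $\sigma_0\ge0$ and $\beta\in(1,2)$. There is a Lagrangian $L$,
real-analytic in $(x,a)$ and in finitely many moments of $\mu$, such that for all large
$R$ Assumptions \ref{A1}--\ref{A3} hold together with the following.
\begin{enumerate}
\item There are trigonometric polynomials $\rho,\phi$ of zero mean such that
$g(\theta)=\la m_*,\phi\,U(\cdot,(1+\theta\rho)m_*)\ra$ satisfies
\[
 0<\limsup_{\theta\downarrow0}\,\theta^{-\beta}\,|g(\theta)-g(0)-\theta g'(0)|<\infty .
\]
Hence $U$ is not $C^{1,\gamma}$ for $\gamma>\beta-1$, and \eqref{ME} has no classical
solution.
\item There is $c>0$ such that, for all large $N$, every solution of \eqref{nash}
satisfies $e_N\ge cN^{-\beta/2}$.
\end{enumerate}
If $\sigma_0=0$, one can take $L=L_0(x,a)+F(x,m)$, where $m$ is the marginal of $\mu$.
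\end{theorem}

\begin{remark}
The bound on the actions plays no role in (1). A classical solution of the equation
with $A=\R$ would have a bounded feedback, so it would solve \eqref{ME} for large $R$.
The bound is used in the $N$-player game, where it replaces the assumption of
\cite{CDLL} that $H$ is Lipschitz. We do not claim that $N^{-\beta/2}$ is also an upper
bound in (2), since we determine the exact regularity of $U$ only at $m_*$.
\end{remark}

\section{Analysis of the mean field equilibrium}\label{sec.3}

Assumptions \ref{A1}--\ref{A3} are in force from now on.

\subsection{The fixed point equation}

As in \cite{JM}, convexity and monotonicity combine into one inequality. Let
$X,\alpha,\alpha'$ be random variables, and let $\nu,\nu'\in\cQ$ be the laws of
$(X,\alpha)$ and $(X,\alpha')$. Assumption \ref{A2} says that
\[
 \E[L(X,\alpha,\nu)-L(X,\alpha',\nu)]+\E[L(X,\alpha',\nu')-L(X,\alpha,\nu')]\ge0 .
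\]
Bounding both terms by uniform convexity gives
\begin{equation}\label{strong}
 \E\big[\big(D_aL(X,\alpha,\nu)-D_aL(X,\alpha',\nu')\big)\cdot(\alpha-\alpha')\big]
 \ge c_L\,\E|\alpha-\alpha'|^2 .
\end{equation}

\begin{lemma}\label{lem.static}
For $m\in\cP$ and continuous $p$, equation \eqref{Phi} has a unique solution $\mu$. Put
$b=-D_pH(\cdot,p,\mu)$. Let $\nu\in\cQ$ have marginal $n$, let $\hat p$ be continuous,
and set
\begin{equation}\label{eps}
 \hat b=-D_pH(\cdot,\hat p,\nu),\qquad \eps^2=\int|a-\hat b(x)|^2\,\nu(dx,da).
\end{equation}
Then for $j\ge1$,
\[
 \|\nu-\mu\|_{-j}+\|\hat b-b\|_0\le C\big(\eps+\|\hat p-p\|_0\big)+C'\|n-m\|_{-j}.
\]
Here $C'$ depends on $\|b\|_j$, or on the Lipschitz constant of $b$ when $j=1$. The
last term is absent if $n=m$.
\end{lemma}

\begin{proof}
Schauder's theorem on the compact convex set $\cQ$ gives a solution. Let
$\mu'=(\Id,b)_\#n$ and $\nu'=(\Id,\hat b)_\#n$. Then $\|\nu-\nu'\|_{-j}\le C\eps$ and
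$\|\mu-\mu'\|_{-j}\le C'\|n-m\|_{-j}$. The optimality conditions give
\[
 \big(D_aL(x,\hat b,\nu)+\hat p\big)\cdot(\hat b-b)\le0\le
 \big(D_aL(x,b,\mu)+p\big)\cdot(\hat b-b).
\]
We integrate against $n$ and apply \eqref{strong} to $\nu'$ and $\mu'$. This yields
\[
 \|\hat b-b\|_{L^2(n)}\le C\big(\|\hat p-p\|_0+\|\nu-\nu'\|_{-j}+\|\mu-\mu'\|_{-j}\big).
\]
The left side controls $\|\nu'-\mu'\|_{-j}$, so we obtain the bound on $\nu-\mu$. The
bound on $\hat b-b$ follows because $D_pH$ is Lipschitz. Uniqueness is the case
$\eps=0$, $\hat p=p$, $n=m$.
\end{proof}

\subsection{Flows and best responses}

Let $\bbF=(\cF_t)$ be the filtration of $W^0$. Let $\bbG$ be generated by $W^0$ and
possibly by an initial random variable and further Brownian motions, all independent.
We write $\E_t$ for conditional expectation at time $t$ in $\bbG$. For a process $f$ we
set
\[
 [f]=\Big(\E\int_0^\infty e^{-rt}|f_t|^2\,dt\Big)^{1/2},\qquad
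 (Jf)_t=\E_t\int_t^\infty e^{-r(s-t)}f_s\,ds .
\]
Young's convolution inequality, applied to $e^{-rt/2}f_t$, shows that
\begin{equation}\label{hardy}
 \Big[\int_0^\cdot f_s\,ds\Big]+[Jf]\le C[f].
\end{equation}

Following \cite{CDLL}, we subtract $z_t=\sqrt{2\sigma_0}\,W^0_t$ from all positions.
The Lagrangian becomes $L_t(x,a,\mu)=L(x+z_t,a,\tau_{z_t}\mu)$. A subscript $t$ on $H$,
or on a function of $(x,m)$, has the same meaning.

A \emph{smooth field} is a progressively measurable process whose values are functions
on $\T^d$, bounded in each $C^j$ by a deterministic constant. For a smooth field $b$,
let $S_{t,s}$, $t\le s$, be the pathwise backward evolution operator of
$\partial_t+\Delta+b_t\cdot D$. It is a contraction in $C^0$, and
\begin{equation}\label{S}
 \|S_{t,s}\phi\|_j\le C_j\|\phi\|_j\qquad\text{for all }t\le s .
\end{equation}
For $s-t\le1$ this is the standard parabolic estimate. For longer times it follows from
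the maximum principle and from smoothing on $[t,t+1]$.

Suppose that a smooth field $v$ satisfies $dv=(rv-\Delta v-b\cdot Dv-g)\,dt+d\mathcal M$
on $[0,T]$, where $\mathcal M$ is a martingale. It\^o's formula for
$s\mapsto e^{-rs}S_{t,s}v_s$ gives
\begin{equation}\label{linear}
 v_t=\E_t\Big[e^{-r(T-t)}S_{t,T}v_T+\int_t^Te^{-r(s-t)}S_{t,s}g_s\,ds\Big].
\end{equation}

A \emph{flow} is a $\bbG$-progressively measurable process with values in $\cQ$. The
next lemma is proved in Appendix \ref{app.B}.

\begin{lemma}\label{lem.br}
For each flow $\nu$ there is a unique smooth field $u$ with $|Du|\le p_0$ such that
\begin{equation}\label{HJ}
 du_t=\big(ru_t-\Delta u_t+H_t(\cdot,Du_t,\nu_t)\big)\,dt+d\mathcal M_t
\end{equation}
for some martingale $\mathcal M$. Its $C^j$ bounds do not depend on $\nu$. If $u'$
corresponds to $\nu'$, then $u-u'=O(J\|\nu-\nu'\|_{-j})$ for every $j$.
\end{lemma}

We call $(u,b)$, with $b_t=-D_pH_t(\cdot,Du_t,\nu_t)$, the \emph{best response} to
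$\nu$. Since $b_t(x)$ is an interior maximizer, the gap
\[
 G_t(x,a)=L_t(x,a,\nu_t)+a\cdot Du_t(x)+H_t(x,Du_t(x),\nu_t)
\]
satisfies $\frac{c_L}2|a-b_t(x)|^2\le G_t(x,a)\le C|a-b_t(x)|^2$.

A flow $\nu$ is \emph{admissible from $n_0\in\cP$} if it is $\bbF$-progressively
measurable and its marginal $n_t$ satisfies
\[
 \la n_t,\phi\ra=\la n_0,\phi\ra+\int_0^t\la\nu_s,\Delta\phi+a\cdot D\phi\ra\,ds
 \qquad\text{for all smooth }\phi .
\]
An $\bbF$-progressively measurable feedback $b_t:\T^d\to A$ which is uniformly Lipschitz
in $x$ \emph{generates} an admissible flow $(\Id,b_t)_\#m_t$ from any $m_0$. If $b$ is a
smooth field and $\nu$ is admissible, then
\begin{equation}\label{duhamel}
 \la n_t-m_t,\phi\ra=\la n_0-m_0,S_{0,t}\phi\ra
 +\int_0^t\la\nu_s,(a-b_s)\cdot DS_{s,t}\phi\ra\,ds .
\end{equation}

Finally, let $u$ be the best response to $\nu$, with gap $G$, and let $\nu'$ be
admissible from $n_0'$. It\^o's formula for $e^{-rt}\la n'_t,u_t\ra$ gives
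\begin{equation}\label{duality}
 \E\la n_0',u_0\ra=\E\int_0^\infty e^{-rt}\la\nu'_t,L_t(\cdot,\nu_t)-G_t\ra\,dt .
\end{equation}

\subsection{Existence and stability}

An \emph{equilibrium} from $m_0$ is an admissible flow $\mu$ which minimizes
\[
 \nu\mapsto\E\int_0^\infty e^{-rt}\la\nu_t,L_t(\cdot,\mu_t)\ra\,dt
\]
among the flows admissible from $m_0$. By \eqref{duality}, this means exactly that
$\mu$ is generated by its own best response.

\begin{proposition}\label{prop.stab}
For each $m_0\in\cP$ there is a unique equilibrium $\mu$. Let $(u,b)$ be its best
response. Let $\nu$ be admissible from $n_0$, with best response $(\hat u,\hat b)$, and
put $\eps_t^2=\int|a-\hat b_t|^2\,d\nu_t$. Then for all $j,l\ge1$,
\begin{equation}\label{stab}
 \big[\|\nu-\mu\|_{-j}\big]+\|\hat u_0-u_0\|_l\le C\big(\|n_0-m_0\|_{-j}+[\eps]\big).
\end{equation}
\end{proposition}

\begin{proof}
For existence we use a variational inequality, as in \cite{FG}. Recall the
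Browder--Hartman--Stampacchia theorem \cite[Chapter III]{KS}. Let $\mathcal K$ be a
nonempty closed bounded convex subset of a Hilbert space, and let $\mathcal A$ be a
continuous monotone map from $\mathcal K$ to the dual space. Then some
$\mu\in\mathcal K$ satisfies $\la\mathcal A\mu,\nu-\mu\ra\ge0$ for all
$\nu\in\mathcal K$.

We take the $L^2(e^{-rt}dt\otimes d\mathbf P)$ space of $\bbF$-progressively measurable
processes with values in the dual of $H^{d+1}(\T^d\times A)$. The flows admissible from
$m_0$ form a closed bounded convex set, since their equation is affine. The map
$\mu\mapsto(L_t(\cdot,\mu_t))_t$ is Lipschitz and monotone. The theorem therefore gives
an equilibrium.

Let $G$ and $\hat G$ be the gaps of $u$ and $\hat u$. We apply \eqref{duality} to each
of $u,\hat u$ with each of $\mu,\nu$. Since $\la\mu_t,G_t\ra=0$, we obtain
\begin{equation}\label{LLid}
 \E\int_0^\infty e^{-rt}\Big(\la\nu-\mu,L_t(\cdot,\nu)-L_t(\cdot,\mu)\ra
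 +\la\nu,G\ra+\la\mu,\hat G\ra-\la\nu,\hat G\ra\Big)dt=\la n_0-m_0,\hat u_0-u_0\ra .
\end{equation}
Put $\mathcal D_t^2=\int|a-b_t|^2\,d\nu_t$. By monotonicity,
\[
 [\mathcal D]^2\le C[\eps]^2+C\|\hat u_0-u_0\|_j\,\|n_0-m_0\|_{-j}.
\]
By \eqref{duhamel} and \eqref{S},
\begin{equation}\label{forward}
 \|n_t-m_t\|_{-j}\le C\|n_0-m_0\|_{-j}+C\int_0^t\mathcal D_s\,ds,\qquad
 \|\nu_t-\mu_t\|_{-j}\le C\big(\mathcal D_t+\|n_t-m_t\|_{-j}\big).
\end{equation}
By \eqref{hardy} and Lemma \ref{lem.br}, the left side of \eqref{stab} is thus at most
$C(\|n_0-m_0\|_{-j}+[\mathcal D])$. Young's inequality gives \eqref{stab}, and
\eqref{stab} implies uniqueness.
\end{proof}

We now \emph{define} $U(\cdot,m_0)=u_0$, and we put
\[
 \bmu(m)=\Phi(m,D_xU(\cdot,m)),\qquad \bb(x,m)=-D_pH\big(x,D_xU(x,m),\bmu(m)\big).
\]
We also write $\bmu_t(m)=(\Id,\bb_t(\cdot,m))_\#m$. By \eqref{stab} and Lemma
\ref{lem.static}, the maps $m\mapsto U(\cdot,m)$ and $m\mapsto\bb(\cdot,m)$ are
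Lipschitz from each norm $\|\cdot\|_{-j}$ to each $C^l$. The map $\bmu$ is Lipschitz
for each $\|\cdot\|_{-j}$.

Conditionally on $\cF_t$, an equilibrium restricted to $[t,\infty)$ is still generated
by its own best response. Uniqueness therefore gives the Markov property
\begin{equation}\label{markov}
 u_t=U_t(\cdot,m_t),\qquad b_t=\bb_t(\cdot,m_t),\qquad\mu_t=\bmu_t(m_t).
\end{equation}
For two equilibria put $d_t=\|m_t-m'_t\|$. By \eqref{stab}, \eqref{forward} and
Gronwall's lemma, there is $\Lambda>0$ such that
\begin{equation}\label{growth}
 [d]\le Cd_0,\qquad d_t\le Ce^{\Lambda t}d_0\quad\text{almost surely}.
\end{equation}

\section{Regularity via averaging}\label{sec.4}

In this section a bar denotes conditional expectation given $W^0$. For a
$\bbG$-adapted process at time $t$, this is the same as conditioning on $\cF_t$.

\begin{proposition}\label{prop.avg}
Let $\nu$ be a flow with continuous marginal $n$ and best response $(\hat u,\hat b)$,
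and put $\eps_t^2=\int|a-\hat b_t|^2\,d\nu_t$. Suppose that $\bar\nu$ is admissible from
$m_0$, and let $(\mu,u,b)$ be the equilibrium from $m_0$. Let $\Delta$ be a
progressively measurable process such that
\[
 \|\nu_t-\mu_t\|\le\Delta_t,\qquad \hat u_t-u_t=O(\Delta_t).
\]
Write $\bar u$ and $\bar b$ for the conditional expectations of $\hat u$ and $\hat b$.
Then for all $T>0$ and $j\ge1$ we have $\|\bar u_0-u_0\|_j\le C\Theta$, where $C$ does
not depend on $T$ and
\[
 \Theta=\big[(\eps+\Delta^2)1_{[0,T]}\big]
 +e^{-rT/2}\big(\E\|\bar u_T-U_T(\cdot,\bar n_T)\|_j^2\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
On $[0,T]$ let $q_t=\E[\eps_t+\Delta_t^2\,|\,\cF_t]$ and $q_t'=q_t+\int_0^tq_s\,ds$, and
extend both by zero. By \eqref{hardy}, $[q']\le C\Theta$.

\smallskip\noindent\textbf{Step 1: Taylor expansion.}
We have $\hat b_t-b_t=O(\Delta_t)$. For a function $\phi(x,a)$ with
$\|\phi\|_{k+1}\le1$ it follows that
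\[
 \la\nu_t,\phi\ra=\la n_t,\phi(\cdot,b_t)\ra
 +\la m_t,D_a\phi(\cdot,b_t)\cdot(\hat b_t-b_t)\ra+O(\eps_t+\Delta_t^2).
\]
The two main terms are affine in $(n_t,\hat b_t)$, with $\cF_t$-measurable
coefficients. The same expansion applies to $\la\bar n_t,\phi(\cdot,\bar b_t)\ra$. Taking
conditional expectations and using Jensen's inequality, we get
\begin{equation}\label{avg1}
 \|\bar\nu_t-(\Id,\bar b_t)_\#\bar n_t\|_{-(k+1)}\le Cq_t .
\end{equation}
In the same way, expanding $H_t$ and $D_pH_t$ around $(Du_t,\mu_t)$ gives
\begin{equation}\label{avg2}
 \overline{H_t(\cdot,D\hat u_t,\nu_t)}=H_t(\cdot,D\bar u_t,\bar\nu_t)+O(q_t),\qquad
 \bar b_t=-D_pH_t(\cdot,D\bar u_t,\bar\nu_t)+O(q_t).
\end{equation}

\smallskip\noindent\textbf{Step 2: the averaged feedback is almost an equilibrium.}
Let $\tilde\mu$ be generated from $m_0$ by $\bar b$ on $[0,T]$. After time $T$, continue
it by the equilibrium from its marginal $\tilde m_T$. Let $(\tilde u,\tilde b)$ be the
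best response to $\tilde\mu$, so that $\tilde u_T=U_T(\cdot,\tilde m_T)$. By
\eqref{duhamel} and \eqref{avg1}, for $t\le T$,
\[
 \|\bar n_t-\tilde m_t\|_{-(k+2)}\le C\int_0^tq_s\,ds,\qquad
 \|\bar\nu_t-\tilde\mu_t\|_{-(k+2)}\le Cq'_t .
\]
By the first bound and the Cauchy--Schwarz inequality, the terminal error
$\varsigma=\|\bar u_T-\tilde u_T\|_j$ satisfies $e^{-rT}\E\varsigma^2\le C\Theta^2$.

By the second bound and \eqref{avg2}, $\bar u$ solves \eqref{HJ} for the flow
$\tilde\mu$ up to a source $O(q')$. Formula \eqref{linear} then gives
\[
 \|\bar u_t-\tilde u_t\|_j\le Ce^{-r(T-t)}\E_t\varsigma+C(Jq')_t,\qquad
 \|\bar b_t-\tilde b_t\|_0\le C\big(\|\bar u_t-\tilde u_t\|_1+q'_t\big).
\]
Hence $\|\bar u_0-\tilde u_0\|_j$ and $[\|\bar b-\tilde b\|_01_{[0,T]}]$ are both at
most $C\Theta$. Proposition \ref{prop.stab}, applied to $\tilde\mu$, shows that
$\|\tilde u_0-u_0\|_j\le C\Theta$ as well.
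\end{proof}

To use the proposition we need a fourth moment of the distance between two equilibria.
The first half of the following proof is Datko's argument \cite{Datko}.

\begin{lemma}\label{lem.datko}
There is $\gamma\in(0,1]$ such that any two equilibria satisfy
$[d^2]\le Cd_0^{1+\gamma}$.
\end{lemma}

\begin{proof}
Let $F(t)=\E\int_t^\infty e^{-rs}d_s^2\,ds$. By \eqref{markov} and \eqref{growth},
\[
 F(t)\le Ce^{-rt}\E d_t^2=-CF'(t).
\]
Hence $F(t)\le Ce^{-c_0t}d_0^2$ for some $c_0>0$. Choose $\gamma\le1$ with
$0<2\gamma\Lambda<c_0$. Since $d_t$ is bounded, \eqref{growth} gives
$d_t^4\le Cd_t^2(e^{\Lambda t}d_0)^{2\gamma}$. Therefore
\[
 [d^2]^2\le Cd_0^{2\gamma}\int_0^\infty e^{2\gamma\Lambda t}\big(-F'(t)\big)\,dt
 \le Cd_0^{2+2\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wp}]
\textbf{Step 1: the derivative in the measure.}
Let $n_0$ equal $m$ or $m'$ according to a fair coin independent of $W^0$, and let $\nu$
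be the equilibrium from $n_0$. Then $\eps=0$, and $\bar\nu$ is admissible from
$(m+m')/2$. We apply Proposition \ref{prop.avg} with $\Delta_t=C\|n_t-m_t\|$ and let
$T\to\infty$. By Lemma \ref{lem.datko},
\begin{equation}\label{mid}
 U(\cdot,m)+U(\cdot,m')-2U\Big(\cdot,\frac{m+m'}2\Big)=O\big(\|m-m'\|^{1+\gamma}\big).
\end{equation}
Put
\[
 Q_n(m,m')=2^n\big(U(\cdot,m+2^{-n}(m'-m))-U(\cdot,m)\big).
\]
By \eqref{mid}, $Q_{n+1}-Q_n=O(2^{-n\gamma}\|m'-m\|^{1+\gamma})$. So $Q_n$ has a limit
$Q$, and $Q_0-Q=O(\|m'-m\|^{1+\gamma})$.

The map $Q(m,\cdot)$ vanishes at $m$ and is Lipschitz for each $\|\cdot\|_{-j}$. It
preserves midpoints, by \eqref{mid} at scale $2^{-n}$. It is therefore affine, and
$Q(m,m')=\int Q(m,\delta_y)\,m'(dy)$. Thus $\dU(\cdot,m,y)=Q(m,\delta_y)$ exists and
\eqref{holder} holds.

Difference quotients of order $j$ of $y\mapsto\delta_y$ are bounded in
$\|\cdot\|_{-j}$. Hence $\dU$ has bounded derivatives of all orders in $(x,y)$. Since
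$Q_n$ is $C2^n$-Lipschitz in $m$ and $Q-Q_n=O(2^{-n\gamma})$, the function $\dU$ is
H\"older continuous in $m$. By interpolation, so are its derivatives in $(x,y)$.

\smallskip\noindent\textbf{Step 2: the equation.}
Let $\Xi(x,m)$ be the left side of \eqref{ME} without the term
$-\sigma_0\Delta_{\rm com}U$. It is H\"older continuous by Step 1. Put
$\mathcal V(z,x,m)=U(x+z,\tau_zm)$. Along the equilibrium from $m$ we have
$u_t(x)=\mathcal V(z_t,x,m_t)$.

We compute $\E u_t-u_0$ from \eqref{HJ}, and
$\mathcal V(z_t,x,m_t)-\mathcal V(z_t,x,m)$ by the chain rule. Subtracting, we find
that
\[
 t^{-1}\big(\E\,\mathcal V(z_t,x,m)-U(x,m)\big)\longrightarrow\Xi(x,m)
 \qquad\text{boundedly as }t\downarrow0 .
\]
If $\sigma_0=0$, this says that $\Xi=0$. If $\sigma_0>0$, we apply it at the points
$(x+z,\tau_zm)$ and obtain
\[
 \sigma_0\Delta_z\mathcal V(z,x,m)=\Xi(x+z,\tau_zm)
\]
in the sense of distributions in $z$. By Schauder estimates, $\mathcal V(\cdot,x,m)$ is
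bounded in $C^{2+\theta}$ for some $\theta>0$, uniformly in $(x,m)$. Its $z$-derivatives
up to order two are then jointly continuous, by interpolation. So $U$ is a solution.

\smallskip\noindent\textbf{Step 3: uniqueness.}
Let $U'$ be any solution. By Lemma \ref{lem.static} with $j=1$, its feedback is Lipschitz
in $(x,m)$. The associated McKean--Vlasov equation can therefore be solved for each path
of $W^0$. This gives an admissible flow $\mu'$ from $m_0$, with marginal $m'$.

By It\^o's formula and \eqref{ME}, the field $U'_t(\cdot,m'_t)$ satisfies \eqref{HJ} for
the flow $\mu'$. Identity \eqref{duality} requires only $C^2$ regularity in $x$, so it
holds for this field. Its gap is nonnegative and vanishes on the graph of the feedback.
Hence $\mu'$ is the equilibrium from $m_0$. Moreover, $U'(x,m_0)$ is the least cost
against $\mu'$ of a flow admissible from $\delta_x$. The same is true of $U(x,m_0)$, so
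$U'=U$.
\end{proof}

\section{Convergence of the Nash system}\label{sec.5}

Let $N$ be large and fix a solution of \eqref{nash}. Its feedbacks are Lipschitz by
Proposition \ref{prop.exist}. For $\bx\in(\T^d)^N$ let
\[
 X^i_t=x^i+\int_0^t\alpha^i_s\,ds+\sqrt2\,W^i_t,\qquad
 \alpha^i_t=\alpha^i(\bX_t+z_t),\qquad Y^i_t=u^i(\bX_t+z_t),
\]
where $z_t$ is added to every coordinate. The filtration $\bbG$ is generated by
$W^0,\dots,W^N$. We write $\mu^N_t$ and $m^N_t$ for the empirical measures of
$(X^i_t,\alpha^i_t)$ and of $X^i_t$. We denote by $(\mu,m,u,b)$ the mean field
equilibrium from $m^N_{\bx}$.

\subsection{The observer}

Let $T_0\in(0,\infty]$, and let $\nu$ be a flow which equals $\mu^N$ before time $T_0$.
The \emph{observer} is the best response $(\hat u,\hat b)$ to $\nu$. In this section we
use $T_0=\infty$; the case $T_0=1$ is needed in Section \ref{sec.6}.

Write the martingale part of $\hat u$ as $\sum_{j=0}^N\int Z^j\cdot dW^j$, and let
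$|Z^j|$ denote the norm of $Z^j$ in $H^{d+3}(\T^d)$. We set
\[
 |Z|^2=\sum_{j=1}^N|Z^j|^2,\qquad g^i=\frac1N+|Z^i|,\qquad
 w^i_t=Y^i_t-\hat u_t(X^i_t),\qquad\delta_t=\|\nu_t-\mu_t\| .
\]
As before, $\eps_t^2=\int|a-\hat b_t|^2\,d\nu_t$. The $w^i$ are bounded, since
$|u^i|\le r^{-1}\sup|L|$ by the maximum principle.

\begin{lemma}\label{lem.obs}
We have $[|Z|]\le C[\delta]$. If $t+T\le T_0$, then
\begin{equation}\label{obs1}
 |w^i_t|\le e^{-rT}\|w^i_{t+T}\|_{L^\infty}
 +C_T\Big(\E_t\int_t^{t+T}|g^i_s|^2\,ds\Big)^{1/2}.
\end{equation}
Finally, with the first term on the right omitted when $T_0=\infty$,
\begin{equation}\label{obs2}
 \E\int_0^{T_0}e^{-rt}|\alpha^i_t-\hat b_t(X^i_t)|^2\,dt\le
 Ce^{-rT_0}\E|w^i_{T_0}|^2+C\,\E\int_0^{T_0}e^{-rt}\big(|w^i_t|^2+|g^i_t|^2\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.br}, both $\hat u-u$ and its drift are $O(\delta+J\delta)$. The
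martingale part of $u$ involves only $W^0$. It\^o's formula for
$e^{-rt}\|\hat u_t-u_t\|^2_{H^{d+3}}$, together with \eqref{hardy}, gives the first
claim.

Let $P^i_t=D_iu^i(\bX_t+z_t)$. By \eqref{nash} and the It\^o--Wentzell formula, before
time $T_0$ the drift of $w^i$ is
\[
 rw^i+H_t(X^i,P^i,\mu^{N,-i})-H_t(X^i,D\hat u(X^i),\mu^N)
 +\alpha^i\cdot\big(P^i-D\hat u(X^i)\big)-\sqrt2\,\dv Z^i(X^i).
\]
The coefficient of $dW^i$ in $dw^i$ is
\[
 \psi^i=\sqrt2\big(P^i-D\hat u(X^i)\big)-Z^i(X^i).
\]
The functions $H$ and $D_pH$ are Lipschitz, and $\|\mu^{N,-i}-\mu^N\|\le C/N$. Hence the
drift is $rw^i+O(|\psi^i|+g^i)$, and
\[
 |\alpha^i-\hat b(X^i)|\le C(|\psi^i|+g^i).
\]
A Girsanov transformation of $W^i$ with bounded drift removes the term $O(|\psi^i|)$.
Its density over $[t,t+T]$ has conditional second moment at most $C_T$, and
\eqref{obs1} follows from the Cauchy--Schwarz inequality. It\^o's formula for
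$e^{-rt}|w^i_t|^2$ and Young's inequality bound $\E\int_0^{T_0}e^{-rt}|\psi^i|^2dt$ by
the right side of \eqref{obs2}.
\end{proof}

For the rest of the section, $\nu=\mu^N$. We introduce the quantities
\[
 \fw=\sup_{\bx,i}|w^i_0|,\qquad
 \fu=\sup_{\bx}\|\hat u_0-U(\cdot,m^N_{\bx})\|_{d+5},\qquad
 \eps_*=\sup_{\bx}[\eps],\qquad\delta_*=\sup_{\bx}[\delta].
\]
They are bounded uniformly in $N$, and $e_N\le\fw+\fu$.

The process $\bX_t+z_t$ is a time-homogeneous Markov process, and the best response is
unique. Therefore a bound which holds at time $0$ for all $\bx$ holds conditionally at
every later time. In particular, $|w^i_t|\le\fw$ and
$\|\hat u_t-U_t(\cdot,m^N_t)\|_{d+5}\le\fu$.

Taking $t=0$ and $T=1$ in \eqref{obs1} gives
\begin{equation}\label{w}
 \fw\le\frac CN+C\sup_{\bx,i}\Big(\E\int_0^1|Z^i_t|^2\,dt\Big)^{1/2}.
\end{equation}
Next we insert \eqref{obs1} into \eqref{obs2} and average over $i$. Since
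$\frac1N\sum_i[g^i]^2\le2N^{-2}+CN^{-1}[\delta]^2$, we obtain, for every $T$,
\begin{equation}\label{epsstar}
 \eps_*\le Ce^{-rT}\fw+C_T\big(N^{-1}+N^{-1/2}\delta_*\big).
\end{equation}
Finally, put $\theta_t^2=\frac1N\sum_i|\alpha^i_t-\bb_t(X^i_t,m^N_t)|^2$. Lemma
\ref{lem.static} gives
\begin{equation}\label{theta}
 \theta_t+\|\mu^N_t-\bmu_t(m^N_t)\|\le C(\eps_t+\fu).
\end{equation}

\subsection{Estimates at the scale of the fluctuations}

\begin{lemma}\label{lem.half}
We have $\delta_*+\eps_*+\fw\le CN^{-1/2}$ and
$\hat u_t-U_t(\cdot,m^N_t)=O(N^{-1/2})$. Moreover,
\begin{equation}\label{fourth}
 \sup_{t\le T}\E\|m^N_t-m_t\|^4\le C_TN^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We repeat the proof of \eqref{stab} with $\nu=\mu^N$ and $n_0=m_0$. Two new terms
appear.

First, in \eqref{duality} for the pair $(\hat u,\mu^N)$, the It\^o--Wentzell formula
adds the integrand $\frac{\sqrt2}N\sum_i\dv Z^i(X^i)$. It is bounded by
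$CN^{-1/2}|Z|$. The other three identities are unchanged. Thus \eqref{LLid} and Lemma
\ref{lem.obs} give
\[
 [\mathcal D]^2\le C[\eps]^2+CN^{-1/2}[\delta].
\]
Second, the right side of \eqref{duhamel} acquires the term
\[
 I_t(\phi)=\frac{\sqrt2}N\sum_i\int_0^tDS_{s,t}\phi(X^i_s)\cdot dW^i_s ,
\]
which is an It\^o integral conditionally on $W^0$. By \eqref{S} and the
Burkholder--Davis--Gundy inequality, $\E|I_t(\phi)|^4\le C(t/N)^2\|\phi\|_1^4$. Summing
over Fourier modes and using $k>d/2+1$, we get
\[
 \E\|I_t\|^4\le C\,\E\|I_t\|_{H^{-k}}^4\le C(t/N)^2 .
\]
The first bound in \eqref{forward} becomes
\begin{equation}\label{forwardN}
 \|m^N_t-m_t\|\le C\int_0^t\mathcal D_s\,ds+\|I_t\| .
\end{equation}
It follows that $[\delta]\le C([\mathcal D]+N^{-1/2})$, and hence that
$\delta_*\le C(\eps_*+N^{-1/2})$.

By \eqref{w} and Lemma \ref{lem.obs}, $\fw\le C(N^{-1}+\delta_*)$. Since $\delta_*$ is
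bounded, \eqref{epsstar} now gives
\[
 \delta_*\le Ce^{-rT}\delta_*+C_TN^{-1/2}.
\]
Choosing $T$ large proves the first claim. The second follows at time $0$ from Lemma
\ref{lem.br}, and then at all times from the Markov property.

By \eqref{theta}, we now have $\E_t\int_t^{t+T}\theta_s^2\,ds\le C_T/N$ for every $t$.
Therefore
\[
 \E\Big(\int_0^T\theta_t^2\,dt\Big)^2
 =2\,\E\int_0^T\theta_t^2\;\E_t\!\int_t^T\theta_s^2\,ds\,dt\le C_TN^{-2}.
\]
Since $\mathcal D_t\le\theta_t+C\|m^N_t-m_t\|$, estimate \eqref{fourth} follows from
\eqref{forwardN} and Gronwall's lemma.
\end{proof}

So far the $Z^i$ are of order $1/N$ only on average over $i$. The next lemma controls
each of them.

\begin{lemma}\label{lem.single}
We have $\fw\le C(N^{-1}+\fu+\eps_*)$.
\end{lemma}

\begin{proof}
Fix $i$. Put $\tilde X^i_t=x^i$, and for $j\ne i$ let
\[
 d\tilde X^j_t=\bb_t(\tilde X^j_t,\tilde m_t)\,dt+\sqrt2\,dW^j_t,\qquad
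 \tilde X^j_0=x^j,\qquad\tilde m_t=\frac1N\sum_{l=1}^N\delta_{\tilde X^l_t}.
\]
This system does not involve $W^i$. Since $\bb$ is Lipschitz, Gronwall's lemma for
$\frac1N\sum_{j\ne i}|X^j-\tilde X^j|$ gives
\[
 \sup_{t\le1}\|m^N_t-\tilde m_t\|_{-1}\le\frac CN+C\int_0^1\theta_t\,dt .
\]
Consider the martingale increment
\[
 \mathcal M=\sum_{j=0}^N\int_0^1Z^j\cdot dW^j
 =\hat u_1-\hat u_0-\int_0^1\big(r\hat u_t-\Delta\hat u_t+H_t(\cdot,D\hat u_t,\mu^N_t)\big)dt .
\]
Let $\tilde{\mathcal M}$ be the last expression with $(\hat u_t,\mu^N_t)$ replaced by
$(U_t(\cdot,\tilde m_t),\bmu_t(\tilde m_t))$. By \eqref{theta}, the norm of
$\mathcal M-\tilde{\mathcal M}$ in $L^2(\Omega;H^{d+3})$ is at most
$C(N^{-1}+\fu+\eps_*)$.

The variable $\tilde{\mathcal M}$ depends only on $(W^j)_{j\ne i}$, so it is orthogonal
to $\int_0^1Z^i\cdot dW^i$. Hence
\[
 \E\int_0^1|Z^i|^2dt
 =\E\Big\la\int_0^1Z^i\cdot dW^i,\ \mathcal M-\tilde{\mathcal M}\Big\ra_{H^{d+3}}.
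\]
The Cauchy--Schwarz inequality and \eqref{w} complete the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm.nash}}

Existence is Proposition \ref{prop.exist}. The conditional expectation of $\mu^N$ given
$W^0$ is admissible from $m^N_{\bx}$. By Lemma \ref{lem.half} and \eqref{theta},
Proposition \ref{prop.avg} therefore applies to $\nu=\mu^N$ with
\[
 \Delta_t=C\big(\eps_t+N^{-1/2}+\|m^N_t-m_t\|\big).
\]
Since $\eps$ is bounded, \eqref{fourth} gives
$[(\eps+\Delta^2)1_{[0,T]}]\le C\eps_*+C_T/N$.

For the terminal term we use \eqref{holder} around $\bar n_T=\E[m^N_T|\cF_T]$. The
linear part has zero conditional mean, so
\[
 \|\bar u_T-U_T(\cdot,\bar n_T)\|_{d+5}
 \le\fu+C\,\E\big[\|m^N_T-\bar n_T\|^{1+\gamma}\,\big|\,\cF_T\big].
\]
By \eqref{fourth}, the last term has $L^2$ norm at most $C_TN^{-(1+\gamma)/2}$.
Consequently
\[
 \fu\le C\eps_*+Ce^{-rT/2}\fu+C_TN^{-(1+\gamma)/2}.
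\]
Taking $T$ large gives $\fu\le C(\eps_*+N^{-(1+\gamma)/2})$. By Lemma \ref{lem.single},
$\fw$ satisfies the same bound.

We insert this bound and $\delta_*\le CN^{-1/2}$ into \eqref{epsstar}, and again take $T$
large. The result is $\eps_*\le CN^{-(1+\gamma)/2}$. Together with \eqref{theta}, this
proves
\begin{equation}\label{controls}
 e_N+\sup_{\bx}\Big(\E\int_0^\infty e^{-rt}\,\frac1N\sum_{i=1}^N
 |\alpha^i_t-\bb_t(X^i_t,m^N_t)|^2\,dt\Big)^{1/2}\le CN^{-(1+\gamma)/2}.
\end{equation}
\qed

\section{Monotone games without a classical solution}\label{sec.6}

In this section $d=1$, and primes on functions of $x$ denote derivatives. We fix
$\beta\in(1,2)$ and set
\[
 \lambda=\frac r{1+\beta}\in\Big(\frac r3,\frac r2\Big),\qquad
 \omega_0=\frac r2-\lambda,\qquad\text{so that }r-\lambda=\beta\lambda .
\]

\subsection{The examples}

Both examples have the form
\begin{equation}\label{Lex}
 L(x,a,\mu)=L_0(x,a)+q(x,a)\cdot\Pi\big(\la\mu,q\ra\big)+\kappa\,|\xi|^2\xi\cdot\chi(x),
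 \qquad\xi=\la\mu,\chi\ra,
\end{equation}
where $\kappa\in[0,1]$, $\chi:\T\to\R^2$, $f>0$, and
\[
 \Pi(y)=\frac{fy}{\sqrt{1+|y|^2}},\qquad
 q(x,a)=\vartheta\,\chi'(x)\,3f\sin\Big(\frac a{3f}\Big)-B\chi(x).
\]
One may think of $q$ as the quantity of two goods bought by an agent, and of $\Pi$ as
their price. Put $k_1=1+r/2$ and $k_2=4+r/2$.

\smallskip\noindent
\textit{Example I} (any $\sigma_0\ge0$). We take
\[
 \chi=\sqrt2(\cos x,\sin x),\qquad L_0=\tfrac12a^2,\qquad\vartheta=1,\qquad B=k_1I,
 \qquad f=(k_1/\omega_0)^2-1 .
\]

\noindent
\textit{Example II} ($\sigma_0=0$, separated costs). We take
\[
 \chi=\sqrt2(\sin x,\sin2x),\qquad L_0=a^2-\varrho(1+\cos x)(1-\cos a),\qquad\vartheta=0 .
\]
The first row of $B$ is $c=(2/k_2,-1/k_1)$, and the second row is zero. The numbers
$\varrho\in(0,1)$ and $f$ are chosen in Lemma \ref{lem.spec}.

\smallskip
In both cases $L$ is the linear derivative of the convex functional
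\[
 \mathcal J_\kappa(\mu)=\la\mu,L_0\ra+f\sqrt{1+|\la\mu,q\ra|^2}-f+\tfrac\kappa4|\xi|^4,
\]
so it is monotone. We have $D_{aa}L\ge1-\sqrt2/3$ in Example I, and
$D_{aa}L\ge2-2\varrho$ in Example II. The functions $D_xL$ and $D_aL(x,0,\mu)$ are
bounded independently of $R$ and $\kappa$. Hence Assumptions \ref{A1}--\ref{A3} hold for
all large $R$, and we fix one such $R$.

Example I is invariant under translations, because a translation rotates $\chi$ and $q$.
So in both examples $L_t=L$ and $U_t=U$, and the equilibria are deterministic in the
moving frame. With $\mu_*=m_*\otimes\delta_0$ we have $L(\cdot,\mu_*)=L_0$. Since
$L_0(x,\cdot)$ has minimum $0$ at $a=0$, the constant flow $\mu_*$ is an equilibrium and
$U(\cdot,m_*)=0$.

\subsection{Linearization}

The components of $\chi$ have zero mean and are orthonormal in $L^2(m_*)$. They satisfy
$\chi''=-K\chi$, where $K=I$ in Example I and $K=\mathrm{diag}(1,4)$ in Example II. Put
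\[
 \varpi(x)=1/D_{aa}L_0(x,0),\qquad\Gamma=\la m_*,\varpi\,\chi'\otimes\chi'\ra>0 .
\]
We decompose a function as $u=v\cdot\chi+u^\perp$, with $v=\la m_*,u\chi\ra$.

Let $u$ obey the bounds of Lemma \ref{lem.br}, and let $\nu\in\cQ$. Define $\hat b$ and
$\eps$ by \eqref{eps} with $\hat p=u'$. Suppose that $u=O(\Delta)$ and
$\|\nu-\mu_*\|\le\Delta$. With $\xi=\la\nu,\chi\ra$ and $Q=f\la\nu,q\ra$, Taylor's
formula gives
\begin{equation}\label{taylor}
 \begin{aligned}
 H(\cdot,u',\nu)&=Q\cdot B\chi+O(\Delta^2),&
 \hat b&=-\varpi(u'+\vartheta Q\cdot\chi')+O(\Delta^2),\\
 \la\nu,a\chi'\ra&=\la m_*,\hat b\chi'\ra+O(\eps+\Delta^2),\quad&
 \la\nu,q\ra&=\vartheta\la m_*,\hat b\chi'\ra-B\xi+O(\eps+\Delta^2).
 \end{aligned}
\end{equation}
The drifts of $u$ and $\xi$ along a flow are
\[
 \dot u=ru-u''+H(\cdot,u',\nu),\qquad\dot\xi=\la\nu,\chi''+a\chi'\ra .
\]
If we drop $u^\perp$ and the errors in \eqref{taylor}, we are left with
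\begin{equation}\label{lin}
 \dot\xi=-K\xi-\Gamma(v+\vartheta Q),\qquad\dot v=(r+K)v+B^\top Q,\qquad
 Q=-f\big(B\xi+\vartheta\Gamma(v+\vartheta Q)\big).
\end{equation}
The last relation determines $Q$. So \eqref{lin} is a linear system for
$(\xi,v)\in\R^4$, and it does not depend on $\kappa$.

\begin{lemma}\label{lem.spec}
In Example I, and in Example II for suitable $\varrho$ and $f$, there is a matrix $P$
such that the substitution $\eta=v-P\xi$ turns \eqref{lin} into
\[
 \dot\xi=M\xi+M_1\eta,\qquad\dot\eta=M_2\eta .
\]
The matrices $M$ and $M_2$ are diagonalizable. The eigenvalues of $M$ are
$\lambda,\lambda'$, and those of $M_2$ are $r-\lambda,r-\lambda'$. Here
$\lambda'=\lambda$ in Example I, and $\lambda'<0$ in Example II.
\end{lemma}

\begin{proof}
In Example I we have $\Gamma=I$. Each of the two components evolves by the matrix
\[
 \frac r2I+\frac1{1+f}\begin{pmatrix}-k_1&-1\\-fk_1^2&k_1\end{pmatrix}.
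\]
Its eigenvalues are $r/2\pm k_1/\sqrt{1+f}=r/2\pm\omega_0$. The eigenspace of $\lambda$
is $v=P\xi$, with $P=k_1(\sqrt{1+f}-1)I$.

In Example II the system is $\dot\xi=-K\xi-\Gamma v$, $\dot v=(r+K)v-f(c\cdot\xi)c$. Let
$\tilde c=(k_2c_1,k_1c_2)=(2,-1)$. By the formula for the determinant of a rank one
perturbation, $r/2+\omega$ is an eigenvalue exactly when
\begin{equation}\label{char}
 (k_1^2-\omega^2)(k_2^2-\omega^2)
 +f\big(\tilde c\cdot\Gamma\tilde c-\omega^2\,c\cdot\Gamma c\big)=0 .
\end{equation}
As $\varrho\uparrow1$, the weight $\varpi$ increases to $1/(1-\cos x)$. The function
$\tilde c\cdot\chi'=2\sqrt2(\cos x-\cos2x)$ vanishes at $0$, whereas $c\cdot\chi'$ does
not. So $\tilde c\cdot\Gamma\tilde c$ stays bounded and $c\cdot\Gamma c\to\infty$.

Fix $\varrho$ with $\tilde c\cdot\Gamma\tilde c<\omega_0^2\,c\cdot\Gamma c$. Then there is
$f>0$ for which $\omega^2=\omega_0^2$ solves \eqref{char}. The other root is
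\[
 \omega_1^2=k_1^2+k_2^2+f\,c\cdot\Gamma c-\omega_0^2>r^2/4 .
\]
The four eigenvalues are thus real and distinct, and $\lambda'=r/2-\omega_1<0$.

It remains to see that the invariant plane of $\lambda$ and $\lambda'$ is a graph
$v=P\xi$. Every solution satisfies
\[
 \frac d{dt}\big(e^{-rt}\xi\cdot v\big)=-e^{-rt}\big(v\cdot\Gamma v+f(c\cdot\xi)^2\big).
\]
In that plane $e^{-rt}\xi\cdot v\to0$, because $2\lambda<r$. Hence $\xi_0=0$ forces
$v\equiv0$.
\end{proof}

Restoring the terms that we dropped, we obtain
\begin{equation}\label{nonlin}
 \dot u^\perp=(r-\partial_{xx})u^\perp+R_0,\qquad
 \dot\xi=M\xi+M_1\eta+R_1,\qquad\dot\eta=M_2\eta+R_2,
\end{equation}
where $R_0=O(\Delta^2)$ and $|R_1|+|R_2|\le C(\eps+\Delta^2+\|u^\perp\|_1)$.

\subsection{The singularity of $U$}

We now take $(u,\nu)=(U(\cdot,m),\bmu(m))$. Then $\eps=0$, and $\xi$, $\eta$, $u^\perp$
and the $R_j$ are functions of $m$ which vanish at $m_*$. Write $|m|_*=\|m-m_*\|$ and
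$\mathcal B_\delta=\{m:|m|_*\le\delta\}$.

The errors in \eqref{taylor} are second order Taylor remainders in quantities that are
Lipschitz in $m$. They are therefore $C\delta$-Lipschitz on $\mathcal B_\delta$. Along
the equilibrium $(m_t)$ from $m$, the first equation in \eqref{nonlin} gives
\[
 u^\perp(m)=-\int_0^\infty e^{-rt}e^{t\partial_{xx}}R_0(m_t)\,dt .
\]
By the Cauchy--Schwarz inequality and \eqref{growth}, we conclude that
\begin{equation}\label{quad}
 u^\perp\ (\text{in each }C^j),\ R_1\text{ and }R_2
 \text{ are $C\delta$-Lipschitz on }\mathcal B_\delta .
\end{equation}
The last equation in \eqref{nonlin} gives
\begin{equation}\label{eta}
 \eta(m)=e^{-tM_2}\eta(m_t)-\int_0^te^{-sM_2}R_2(m_s)\,ds,\qquad
 |e^{-tM_2}|\le Ce^{-\beta\lambda t}.
\end{equation}
Let $E\subset\R^2$ be the $\lambda$-eigenspace of $M$, and let $\zeta(m)$ be the spectral
projection of $\xi(m)$ onto $E$.

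\begin{lemma}\label{lem.local}
There is $\gamma_0>0$ such that the following holds for $m,m'\in\mathcal B_\delta$, with
$d_t=\|m_t-m'_t\|$.
\begin{enumerate}
\item For all $t$ we have $|m_t|_*\le C\delta e^{\lambda t}$. If
$\delta e^{\lambda t}\le1$, then $d_t\le Ce^{\lambda t}d_0$ and
\[
 \big|\xi(m_t)-\xi(m'_t)-e^{tM}\big(\xi(m)-\xi(m')\big)\big|
 \le C(\delta e^{\lambda t})^{\gamma_0}e^{\lambda t}d_0 .
\]
\item We have $|\eta(m)-\eta(m')|\le C\delta^{\beta-1}d_0$. In particular,
$|\eta(m)|\le C|m|_*^\beta$.
\item If $\zeta(m)=\zeta(m')$, then $|\eta(m)-\eta(m')|=o(\delta^\beta)$ uniformly as
$\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_t=|m_t|_*+|m'_t|_*$. By \eqref{growth},
$\ell_t\le C(\delta e^{\Lambda t})^{\gamma_0}$ for every $\gamma_0\in(0,1]$. We let
$t\to\infty$ in \eqref{eta} and use \eqref{quad}. Since $2\beta\lambda>r$, for small
$\gamma_0$ we get
\[
 |\eta(m)-\eta(m')|\le C\int_0^\infty e^{-\beta\lambda t}\ell_td_t\,dt
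 \le C[d]\Big(\int_0^\infty e^{-(2\beta\lambda-r)t}\ell_t^2\,dt\Big)^{1/2}
 \le C\delta^{\gamma_0}d_0 .
\]
By \eqref{taylor} and \eqref{quad}, it follows that
\[
 \|\bb(\cdot,m)-\bb(\cdot,m')\|_0\le C|\xi(m)-\xi(m')|+C\delta^{\gamma_0}d_0 .
\]
Let $y_t=\xi(m_t)-\xi(m'_t)$. Then \eqref{nonlin} and \eqref{forward} give
\begin{equation}\label{two}
 |y_t-e^{tM}y_0|\le C\int_0^te^{\lambda(t-s)}\ell_s^{\gamma_0}d_s\,ds,\qquad
 d_t\le Cd_0+C\int_0^t\big(|y_s|+\ell_s^{\gamma_0}d_s\big)\,ds .
\end{equation}
By Gronwall's lemma,
\[
 d_t\le Ce^{\lambda t}d_0\exp\Big(C\int_0^t\ell_s^{\gamma_0}\,ds\Big).
\]
First take $m'=m_*$. A continuity argument shows that $|m_t|_*\le C\delta e^{\lambda t}$
as long as $\delta e^{\lambda t}$ stays below a small constant. Since $\cP$ is bounded,
the bound then holds for all $t$. The rest of (1) follows.

For (2) we may assume $\delta\le1$. We use \eqref{eta} at the time $t$ with
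$\delta e^{\lambda t}=1$. Since $\beta<2$,
\[
 |\eta(m)-\eta(m')|\le Ce^{(1-\beta)\lambda t}d_0
 +C\delta d_0\int_0^te^{(2-\beta)\lambda s}\,ds\le C\delta^{\beta-1}d_0 .
\]

In (3), the vector $y_0$ is zero or is an eigenvector for $\lambda'<0$. For fixed $t$ and
small $\delta$, \eqref{two} thus gives $d_t\le C\delta+C_t\delta^{1+\gamma_0}$. By
\eqref{eta} and (2),
\[
 |\eta(m)-\eta(m')|\le Ce^{-\beta\lambda t}(\delta e^{\lambda t})^{\beta-1}d_t+C_t\delta^2
 \le\delta^\beta\big(Ce^{-\lambda t}+C_t\delta^{\gamma_0}+C_t\delta^{2-\beta}\big).
\]
We let $\delta\to0$, and then $t\to\infty$.
\end{proof}

For small $\zeta\in E$ let $m^\zeta=(1+\zeta\cdot\chi)m_*$, so that $\xi(m^\zeta)=\zeta$.
By Lemma \ref{lem.local}(2), the functions
\[
 h_\delta(\zeta)=\delta^{-\beta}\eta(m^{\delta\zeta})
\]
are locally equi-Lipschitz and bounded by $C|\zeta|^\beta$. A \emph{blow-up} is a locally
uniform limit $h$ of $h_{\delta_n}$ along a sequence $\delta_n\to0$. Every such sequence
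has a subsequence along which the limit exists. By Lemma \ref{lem.local}(3), for every
$C_1>0$,
\begin{equation}\label{blow}
 \sup_{|m|_*\le C_1\delta_n}
 \big|\delta_n^{-\beta}\eta(m)-h\big(\zeta(m)/\delta_n\big)\big|\longrightarrow0 .
\end{equation}

\begin{proposition}\label{prop.blow}
Every blow-up is positively homogeneous of degree $\beta$. For all $\kappa\in[0,1]$ with
at most one exception, no blow-up vanishes identically.
\end{proposition}

\begin{proof}
\textbf{Step 1: homogeneity.}
We pass to the limit in \eqref{eta}, using \eqref{blow} and Lemma \ref{lem.local}(1).
This gives $h(\zeta)=e^{-tM_2}h(e^{\lambda t}\zeta)$ for $t\ge0$. Since
$|h(e^{\lambda t}\zeta)|\le Ce^{\beta\lambda t}|\zeta|^\beta$, letting $t\to\infty$
shows that $h$ takes values in the $\beta\lambda$-eigenspace of $M_2$. Hence
$h(e^{\lambda t}\zeta)=e^{\beta\lambda t}h(\zeta)$.

\smallskip\noindent\textbf{Step 2: if one blow-up vanishes, then
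$\eta(m)=o(|m|_*^\beta)$.}
Let $\Omega(\delta)=\delta^{-\beta}\sup_{\mathcal B_\delta}|\eta|$. If $h\equiv0$, then
$\Omega(\delta_n)\to0$ by \eqref{blow}. For $\delta$ much smaller than $\delta_n$, choose
$t$ with $C\delta e^{\lambda t}=\delta_n$, where $C$ is the constant of Lemma
\ref{lem.local}(1). Then \eqref{eta} gives
\[
 \Omega(\delta)\le C\big(\Omega(\delta_n)+\delta_n^{2-\beta}\big).
\]
So $\Omega(\delta)\to0$ as $\delta\to0$.

\smallskip\noindent\textbf{Step 3: comparison of two values of $\kappa$.}
Let $V_\kappa(m)=\int_0^\infty e^{-rt}\mathcal J_\kappa(\mu_t)\,dt$, where $\mu$ is the
equilibrium from $m$. If $\nu$ is a deterministic flow admissible from $m'$, convexity
and \eqref{duality} give
\[
 \int_0^\infty e^{-rt}\mathcal J_\kappa(\nu_t)\,dt-V_\kappa(m)
 \ge\int_0^\infty e^{-rt}\la\nu_t-\mu_t,L(\cdot,\mu_t)\ra\,dt\ge\la m'-m,U(\cdot,m)\ra .
\]
Thus the equilibrium minimizes the discounted integral of $\mathcal J_\kappa$. Moreover
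$U(\cdot,m)$ is a subgradient of $V_\kappa$ at $m$, and it is continuous in $m$. Since
$V_\kappa(m_*)=0$, integration along a segment yields
\[
 V_\kappa(m^\zeta)=\tfrac12\zeta\cdot P\zeta+\int_0^1\zeta\cdot\eta(m^{\theta\zeta})\,d\theta .
\]
Suppose that two values $\kappa<\kappa'$ both have a vanishing blow-up. The matrix $P$
is the same for both, so Step 2 gives
\begin{equation}\label{small}
 V_{\kappa'}(m^\zeta)-V_\kappa(m^\zeta)=o(|\zeta|^{1+\beta}).
\end{equation}
Let $(m_t)$ be the equilibrium from $m^\zeta$ for the value $\kappa'$. By Lemma
\ref{lem.local}(1), there is $c_*>0$ such that
$|\xi(m_t)|\ge\frac12|\zeta|e^{\lambda t}$ as long as $|\zeta|e^{\lambda t}\le c_*$. We
use this equilibrium as a competitor for the value $\kappa$, and integrate over the last
unit of that time interval. For small $\zeta$ we get
\[
 V_{\kappa'}(m^\zeta)-V_\kappa(m^\zeta)
 \ge\frac{\kappa'-\kappa}4\int_0^\infty e^{-rt}|\xi(m_t)|^4\,dt
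 \ge C^{-1}(\kappa'-\kappa)|\zeta|^{r/\lambda}.
\]
Since $r/\lambda=1+\beta$, this contradicts \eqref{small}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm.ex}}

Fix $\kappa$ different from the exceptional value.

\begin{proof}[Proof of \textup{(1)}]
Take a blow-up $h$ and a point $\zeta$ with $h(\zeta)\ne0$. Put $\rho=\zeta\cdot\chi$ and
$\phi=h(\zeta)\cdot\chi$. Then
\[
 g(\theta)=h(\zeta)\cdot\big(\theta P\zeta+\eta(m^{\theta\zeta})\big).
\]
The limit superior in (1) is at least $|h(\zeta)|^2$, and it is finite by Lemma
\ref{lem.local}(2). A classical solution would coincide with $U$, by Theorem
\ref{thm.wp}. It would also make $g'$ Lipschitz, which is impossible.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Suppose that $N^{\beta/2}e_N\to0$ along some sequence of solutions. Passing to a
subsequence, we may assume that $h_{N^{-1/2}}$ converges to a blow-up $h$. We will show
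that
\begin{equation}\label{smooth}
 h(\zeta)=e^{-M_2}\,\E\,h(e^\lambda\zeta+\mathcal G)\qquad\text{for all }\zeta\in E,
\end{equation}
where $\mathcal G$ is a non-degenerate Gaussian vector in $E$ whose law does not depend
on $\zeta$. Then $h$ is smooth. A smooth function which is homogeneous of degree
$\beta\in(1,2)$ is zero, and this contradicts Proposition \ref{prop.blow}.

Fix $\zeta\in E$. Place the points $x^i$ at the quantiles of $m^{\zeta/\sqrt N}$, so that
$\|m^N_{\bx}-m^{\zeta/\sqrt N}\|\le C/N$. We use the notation of Section \ref{sec.5}, and
constants may now depend on $\zeta$. By \eqref{growth} and \eqref{fourth},
\begin{equation}\label{near}
 \sup_{t\le1}\big(|m_t|_*^4+\E|m^N_t|_*^4\big)\le CN^{-2}.
\end{equation}

\smallskip\noindent\textbf{Step 1: the fluctuations are Gaussian.}
Let $\xi^N_t=\sqrt N\,\xi(m^N_t)$. By It\^o's formula, \eqref{nonlin} and Lemma
\ref{lem.local}(2),
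\[
 d\xi^N_t=\Big(M\xi^N_t+\sqrt N\,O\big(\theta_t+|m^N_t|_*^\beta\big)\Big)dt
 +\sqrt{\frac2N}\sum_i\chi'(X^i_t)\,dW^i_t .
\]
The error in the drift tends to zero in $L^1(\Omega\times[0,1])$, by \eqref{controls} and
\eqref{near}. The bracket of the martingale is
$2\int_0^t\la m^N_s,\chi'\otimes\chi'\ra\,ds$, and it tends to $2tK$ in probability.

By the martingale central limit theorem, $\xi^N_1-e^M\zeta$ converges in law to a centered
Gaussian vector with covariance $2\int_0^1e^{tM}Ke^{tM^\top}dt>0$. Let $\mathcal G$ be its
projection onto $E$. The variables $N^{\beta/2}\eta(m^N_1)$ are bounded in
$L^{4/\beta}$, by \eqref{near}. Hence \eqref{blow} gives
\begin{equation}\label{limits}
 N^{\beta/2}\eta(m^N_0)\to h(\zeta),\qquad
 N^{\beta/2}\,\E\,\eta(m^N_1)\to\E\,h(e^\lambda\zeta+\mathcal G).
\end{equation}

\smallskip\noindent\textbf{Step 2: the observer on $[0,1]$.}
Let $\nu=\mu^N$ on $[0,1]$, and continue $\nu$ by the mean field equilibrium from
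$m^N_1$. The observer then satisfies $\hat u_1=U(\cdot,m^N_1)$, so $|w^i_1|\le e_N$.

By Lemma \ref{lem.half} and \eqref{growth}, this flow has $[\delta]\le CN^{-1/2}$. Lemma
\ref{lem.obs} with $T_0=1$ gives first $\frac1N\sum_i[g^i]^2\le CN^{-2}$, and then
\begin{equation}\label{sharp}
 \frac1N\sum_i|w^i_0|^2+\E\int_0^1\eps_t^2\,dt\le C\big(e_N+N^{-1}\big)^2 .
\end{equation}

Let $\varphi=\hat u_0-U(\cdot,m^N_0)$. Lemma \ref{lem.br} shows that
$\varphi=O(N^{-1/2})$, and by definition $|\varphi(x^i)|\le e_N+|w^i_0|$. Therefore
\begin{equation}\label{start}
 |\la m_*,\varphi\chi\ra|\le|\la m^N_0,\varphi\chi\ra|+C|m^N_0|_*\|\varphi\|_k
 \le C\big(e_N+N^{-1}\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: the linear equation holds in the mean.}
We apply \eqref{nonlin} to the pair $(\hat u_t,\mu^N_t)$ with
\[
 \Delta_t=C\big(\delta_t+(J\delta)_t+|m_t|_*\big),\qquad\text{so that}\qquad
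 \E\int_0^1\Delta_t^2\,dt\le\frac CN .
\]
By \eqref{quad} and \eqref{near}, $\E\|\hat u_1^\perp\|_1\le C/N$. The first equation in
\eqref{nonlin} and formula \eqref{linear} then give $\E\|\hat u^\perp_t\|_1\le C/N$ for
all $t\le1$.

Put $\hat\eta_t=\la m_*,\hat u_t\chi\ra-P\xi(m^N_t)$. Its drift is $M_2\hat\eta_t+R_2$. By
the preceding bounds and \eqref{sharp},
\[
 \E\int_0^1|R_2|\,dt\le C(e_N+N^{-1}).
\]
We have $\hat\eta_1=\eta(m^N_1)$, and \eqref{start} compares $\hat\eta_0$ with
$\eta(m^N_0)$. Consequently
\[
 \big|\eta(m^N_0)-e^{-M_2}\,\E\,\eta(m^N_1)\big|\le C\big(e_N+N^{-1}\big)=o(N^{-\beta/2}).
\]
Together with \eqref{limits}, this proves \eqref{smooth}.
\end{proof}

Example II has separated costs, which proves the last sentence of the theorem.

\appendix

\section{Existence of solutions to the Nash system}\label{app.A}

\begin{proposition}\label{prop.exist}
For all large $N$ the system \eqref{nash} has a solution, and the feedbacks of every
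solution are Lipschitz.
\end{proposition}

\begin{proof}
The first step follows \cite[Section 3]{JM}. For fixed $\bx$, define two maps on $A^N$ by
\[
 F^i(\bm a)=D_aL(x^i,a^i,\mu^{N,-i}),\qquad F_0^i(\bm a)=D_aL(x^i,a^i,\mu^N),
\]
where the empirical measures are those of the points $(x^j,a^j)$. By \eqref{strong},
$F_0$ is strongly monotone with constant $c_L$.

By Assumption \ref{A1}, the Jacobian of $F-F_0$ has diagonal blocks of size $O(N^{-1})$
and off-diagonal blocks of size $O(N^{-2})$. So $F$ is strongly monotone for large $N$.
The variational inequality
\[
 (F^i(\bm a)+p^i)\cdot(a-a^i)\ge0\qquad\text{for all }a\in A\text{ and all }i
\]
then has a unique solution $\bm a^N(\bx,\bm p)$, which is Lipschitz in $(\bx,\bm p)$. The
second line of \eqref{nash} says that $\bm\alpha=\bm a^N(\bx,(D_iu^i)_i)$. This proves the
claim about the feedbacks.

Given $\bm v\in C^1((\T^d)^N;\R^N)$, set $\bm\alpha=\bm a^N(\bx,(D_iv^i)_i)$ and solve the
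linear equations
\[
 ru^i-\sum_j\Delta_ju^i-\sigma_0\sum_{j,l}\tr D_{jl}u^i-\sum_j\alpha^j\cdot D_ju^i
 =L(x^i,\alpha^i,\mu^{N,-i}).
\]
The drift and the source are bounded independently of $\bm v$. Hence so is $\bm u$ in
$W^{2,p}$, for every $p<\infty$. The map $\bm v\mapsto\bm u$ is continuous on $C^1$ and has
relatively compact range, so it has a fixed point. At the fixed point the coefficients are
H\"older continuous. Thus $\bm u\in C^2$, and it solves \eqref{nash}.
\end{proof}

\section{Proof of Lemma \ref{lem.br}}\label{app.B}

Let $\pi:\R^d\to\{|p|\le p_1\}$ be smooth, with bounded derivatives, and equal to the
identity on $\{|p|\le p_0\}$. The function $\tilde H(x,p,\mu)=H(x,\pi(p),\mu)$ is bounded,
together with all its derivatives in $(x,p)$. For $T<\infty$ consider the equation
\[
 u^T_t=-\E_t\int_t^Te^{-r(s-t)}e^{(s-t)\Delta}\tilde H_s(\cdot,Du^T_s,\nu_s)\,ds .
\]
It has a unique bounded solution with values in $C^1$, by the contraction principle on
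short time intervals.

The operator $e^{t\Delta}$ gains $3/2$ derivatives in H\"older spaces at the cost
$C(1+t^{-3/4})$, which is integrable against $e^{-rt}$. Each use of the equation therefore
gains half a derivative. So $u^T$ is bounded in every $C^j$, uniformly in $T$ and $\nu$.

For a unit vector $e$, the derivative $\partial_eu^T$ solves a linear equation with source
$-e\cdot D_x\tilde H$. By the envelope theorem, this source is bounded by $\sup|D_xL|$.
Formula \eqref{linear} gives $|Du^T|\le p_0$, so the truncation is inactive.

Let $u$ and $u'$ be solutions with gradients bounded by $p_0$, for flows $\nu$ and $\nu'$.
Their difference solves a linear equation with a smooth drift and a source
$O(\|\nu-\nu'\|_{-j})$. By \eqref{linear} and \eqref{S},
\[
 u^T_t-u^{T'}_t=O(e^{-r(T-t)})\qquad\text{for }t\le T\le T'.
\]
Hence $u^T$ converges to a solution of \eqref{HJ}. The same formula, with $T\to\infty$,
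gives uniqueness and the stability estimate. \qed

\end{document}
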